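# The Möbius-invariant Willmore flow on $C^2$ tori: analyticity, dense range and generic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DeTurck form of the Möbius-invariant Willmore flow is an injective real-analytic semiflow on the whole space of umbilic-free $C^2$ tori. Its linearization has dense range in $C^\infty$, starting from the initial time and without any analyticity assumption. This strengthens the main theorems of Jakob [J1]. As a consequence, the data that flow to a Willmore torus of Morse index $k$ have codimension at least $k$. We also prove the generic convergence result that motivated [J1]: under the classical Willmore flow in $S^3$, an open dense set of Hopf tori converges to a Clifford torus covered at most three times.

## 1. Known and new results

Let $\Sigma=\mathbb R^2/\mathbb Z^2$ and $n\ge3$. Let $\mathcal U\subset C^2(\Sigma,\mathbb R^n)$ be the open set of immersions whose trace-free second fundamental form $A^0$ vanishes nowhere. With $\mathcal W=\frac14\int|\vec H|^2$, the Möbius-invariant Willmore flow (MIWF) of [J0] is
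$$(\partial_tf)^\perp=-|A^0_f|^{-4}\nabla\mathcal W(f).\tag{1}$$
Fix a smooth background immersion $F_0$. The DeTurck modification of [J1] is
$$\partial_tu=\mathcal M(u):=-|A^0_u|^{-4}\big(\nabla\mathcal W(u)+\tfrac12(\Delta_u^2u)^\top-\tfrac12\,du(\Delta_uX_u)\big),\tag{2}$$
where $X_u^m=g_u^{kl}(\Gamma_{F_0}-\Gamma_u)^m_{kl}$. Put $X_{T,p}=W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{4,p})$. As in [J1], $W^{4-4/p,p}$ denotes its trace space $B^{4-4/p}_{p,p}$.

### Previous results

The main theorems of [J1] give the following for $p>3$.

* **[J1, Theorem 3.1].** If $F_0\in\mathcal U$ is *smooth*, the solution map of (2) is analytic from a *small ball* about $F_0$ in $W^{4-4/p,p}$ to $X_{T,p}$. Its linearization at $F_0$ extends to an evolution family $G(t,s)$ on $L^p$.
* **[J1, Theorem 3.2].** If $F_0$ is *real analytic* and $s>0$, backward uniqueness holds for $G(t,s)$ and its adjoint, and $G(t,s)$ has dense range *in $L^p$*.

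I know of no later improvement of these statements. Their stated purpose was to show, following Andrews [A], that the classical Willmore flow of a generic Hopf torus converges to the Clifford torus without an energy assumption.

The best results in that direction are due to Ahmedou and Jakob. Under the classical flow, every Hopf torus converges to *some* Willmore torus, and the $m$-fold Clifford torus attracts all *nearby* Hopf tori exactly when $m\le3$ [AJ1]. Under the MIWF, every Hopf trajectory that exists for all time converges [AJ2]. These results do not identify the generic limit.

### New results

**Theorem 1.** For every $F\in\mathcal U$, equation (2) has a unique maximal solution $u\in C([0,T(F));\mathcal U)$ that is smooth for $t>0$ and has $u(0)=F$. The lifetime $T(F)$ is lower semicontinuous. Write $S_tF=u(t)$.

**(a)** The map $F\mapsto u$ is analytic from $\{T(F)>T\}\subset C^2$ to $C([0,T];C^2)$. For every $1<p<\infty$ it is also analytic from $\{T(F)>T\}\cap W^{4-4/p,p}$, with the intersection norm, to $X_{T,p}$.

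**(b)** For every $k$, the map $(t,F)\mapsto S_tF$ is analytic from $\{0<t<T(F)\}$ to $C^k$. If $F_0$ is analytic, every solution is analytic in $(x,t)$ for $t>0$.

**(c)** The nonlinear maps $S_t$ and their derivatives $DS_t(F)$ are injective.

**(d)** For all $F\in\mathcal U$ and $0\le s\le t<T(F)$, the operator $G(t,s)=DS_{t-s}(S_sF)$ maps $C^\infty$ onto a dense subspace of the Fréchet space $C^\infty$.

Part (a) contains the analyticity statement of [J1, Theorem 3.1]. Part (d) gives density in every $C^k$ and $W^{k,p}$, and allows $s=0$. The argument of [J1] continues the adjoint solution analytically past time $s$, so it cannot reach $s=0$. Section 4 gives a new argument for this case.

The space $C^2$ cannot be replaced by $C^{1,\alpha}$ with $\alpha<1$, or by $W^{2,q}$ with $q<\infty$. To see this, replace a smooth $F$ by its first-order Taylor polynomial on a disc of radius $r$, using a cutoff on the disc of radius $2r$. The resulting immersions converge to $F$ in those spaces as $r\to0$, and the equation is undefined on their flat pieces.

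A *flow line from $F$* is a solution $f\in C([0,T_*);\mathcal U)$ of (1) that is smooth for $t>0$ and equals $S_tF$ for small $t$. Later its tangential velocity is arbitrary. It is unique up to reparametrization (Section 5), and we take $T_*$ maximal. It *converges* if $T_*=\infty$ and, for some choice of tangential velocity, $f_t$ tends in $C^\infty$ to a Willmore immersion in $\mathcal U$.

A subset of $C^2$ has *codimension at least $k$* if it is covered by countably many Lipschitz graphs of codimension $k$. By such a graph we mean a set $Y$ with
$$\|\pi(F-F')\|\le C\|(1-\pi)(F-F')\|\qquad(F,F'\in Y),$$
where $\pi$ is a bounded projection onto a $k$-dimensional space $V\subset C^\infty$. The closure of $Y$ meets each translate of $V$ at most once. So for $k\ge1$ such a set meets each $C^r$, $2\le r\le\infty$, in a meagre subset.

**Theorem 2.** **(a)** Every flow line either converges or degenerates. Degeneration means that no sequence of reparametrizations of $f_{t_j}$, with $t_j\uparrow T_*$, has a $C^2$-limit in $\mathcal U$.

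**(b)** The set of $F\in\mathcal U$ whose flow line converges to a Willmore torus of Morse index at least $k$ has codimension at least $k$.

Thus a generic flow line either degenerates or converges to a Willmore torus of index zero.

Let $\mathcal C$ be the space of smooth immersed closed curves in $S^2$, with the $C^\infty$ topology. Each $\gamma\in\mathcal C$ defines a Hopf torus $\gamma^*S^3\to S^3$. An $m$-fold great circle gives an $m$-fold Clifford torus. Up to reparametrization and a constant rescaling of time, the classical Willmore flow and the MIWF of these tori reduce to
$$(\partial_t\gamma)^\perp=-\mu(\kappa)\,(2\kappa_{ss}+\kappa^3+\kappa)\,\mathbf n,\tag{3}$$
with $\mu=1$ and $\mu=(1+\kappa^2)^{-2}$ respectively ([AJ1, Theorem 1.1], [J1, §1]).

**Theorem 3.** **(a)** The set of $\gamma\in\mathcal C$ whose Hopf torus converges under the classical Willmore flow to a once, twice or three times covered Clifford torus is open and dense.

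**(b)** For all $\gamma$ outside a meagre subset of $\mathcal C$, if the MIWF of the Hopf torus converges, its limit is one of these three covers.

All three multiplicities occur on open sets in (a). By [AJ2], the hypothesis in (b) holds whenever the flow is global. Global existence for the MIWF is not claimed here.

The weighted spaces below follow ideas of Koch–Lamm [KL] and He–Zeng [HZ]. The parameter trick is Angenent's [An]. The use of dense range to obtain genericity follows Henry [H] and Andrews [A].

## 2. A linear estimate

Sections 2–4 apply, apart from the statement about $X_{T,p}$, to any system on $\mathbb T=\mathbb R^d/\mathbb Z^d$ of the form
$$\partial_tu=\mathcal M(u)=-\sum_{|\beta|=4}a_\beta(x,ju)\,\partial^\beta u+b(x,ju)D^3u+c(x,ju),\qquad ju=(u,Du,D^2u).\tag{4}$$
We assume the following.

* The coefficients are real on an open set $O$ of pairs $(x,ju)$, and $\mathcal U$ is the set of $C^2$ maps whose jets lie in $O$.
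* They extend smoothly to nearby complex values of $ju$, holomorphically in $ju$.
* The $a_\beta$ are scalars, and $\sum a_\beta\xi^\beta>0$ on $O$ for real $\xi\neq0$.

Equation (2) has this form, with symbol $\frac12|A^0|^{-4}(g^{ij}\xi_i\xi_j)^2$ and coefficients rational in $ju$ [J1, Lemma 2.1 and the proof of Theorem 2.1]. Its coefficients are jointly analytic if $F_0$ is analytic.

Functions may now be complex valued. For $0<t\le T\le1$ put
$$|g|_t=\|g\|_\infty+t^{1/8}[g]_{1/2},$$
where $[\,\cdot\,]_{1/2}$ is the spatial Hölder seminorm. This norm is submultiplicative.

Let $Y_T$ consist of the continuous $g$ on $\mathbb T\times(0,T]$ for which $t^{1/2}|g(t)|_t$ is bounded and tends to $0$ as $t\to0$. Its norm is the supremum of this quantity. Let $X_T$ consist of the $v\in C([0,T];C^2)$ whose classical derivatives $D^4v$ and $\partial_tv$ belong to $Y_T$, with
$$\|v\|_X=\sup_t\|v(t)\|_{C^2}+\|D^4v\|_Y+\|\partial_tv\|_Y.$$
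Both are Banach spaces. The inequalities $\|Dg\|_\infty^2\le C\|g\|_\infty\|D^2g\|_\infty$ and $[g]_{1/2}^2\le C\|g\|_\infty\|Dg\|_\infty$ give
$$|jv(t)|_t+t^{1/4}|D^3v(t)|_t\le C\|v\|_X.\tag{5}$$
Hence an operator of order at most three with smooth coefficients maps $X_T$ to $Y_T$ with norm $O(T^{1/4})$.

**Lemma 4.** Let $L=\sum_{|\beta|=4}a_\beta(x)\partial^\beta$ have smooth scalar coefficients with $|a_\beta|\le\Lambda$ and $\operatorname{Re}\sum a_\beta\xi^\beta\ge|\xi|^4/\Lambda$. If $T$ is small in terms of $\Lambda$ and $\|a\|_{C^1}$, then
$$X_T\to Y_T\times C^2,\qquad v\mapsto(\partial_tv+Lv,\ v(0))$$
is an isomorphism. The norm of its inverse is at most a constant $C_0(\Lambda)$.

*Proof.* First let the coefficients be constant. The heat kernel on $\mathbb R^d$ is $t^{-d/4}K(x/t^{1/4})$, where $K$ is a Schwartz function with bounds depending on $\Lambda$. Therefore
$$\|D^ke^{-tL}g\|_\infty\le Ct^{-k/4}\|g\|_\infty\ \ (k\ge0),\qquad \|D^ke^{-tL}g\|_\infty\le Ct^{1/8-k/4}[g]_{1/2}\ \ (k\ge1).$$
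Let $v(t)=\int_0^te^{-(t-s)L}g(s)\,ds$ with $\|g\|_Y\le1$. Then
$$\|D^kv(t)\|_\infty\le C\int_0^t(t-s)^{-k/4}s^{-1/2}ds\le Ct^{(2-k)/4}\qquad(k\le2),$$
$$\|D^4v(t)\|_\infty\le C\int_0^t(t-s)^{-7/8}s^{-5/8}ds\le Ct^{-1/2},$$
$$|D^4v(x+h,t)-D^4v(x,t)|\le C\int_0^t\min\{(t-s)^{-7/8},|h|(t-s)^{-9/8}\}\,s^{-5/8}ds\le C|h|^{1/2}t^{-5/8}.$$
For the last step, bound the minimum by the geometric mean when $s<t/2$, and split at $t-s=|h|^4$ when $s>t/2$.

Since $\partial_tv=g-Lv$, we get $\|v\|_{X_\tau}\le C\|g\|_{Y_\tau}$ for all $\tau\le T$. This also gives the required behaviour at $t=0$. The kernel bounds likewise give $\|e^{-t\Delta^2}v_0\|_X\le C\|v_0\|_{C^2}$, and membership in $X_T$ follows by approximating $v_0$ by smooth maps.

For variable coefficients, choose smooth $\chi_i$ with $\sum\chi_i^2=1$, supported in balls $B_r(x_i)$ whose overlap is bounded independently of $r$. Let $L_i$ be $L$ frozen at $x_i$. Let $v_i$ be the above solution for $L_i$ with right side $\chi_ig$, and set $Rg=\sum\chi_iv_i$. Then
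$$(\partial_t+L)Rg-g=\sum\chi_i(L-L_i)v_i+\sum[L,\chi_i]v_i.$$
Use bounded overlap, (5), and $\|v_i(t)\|_{C^1}\le CT^{1/4}\|\chi_ig\|_Y$. Every term containing a derivative or Hölder seminorm of $\chi_i$, or a Hölder seminorm of $a$, gains a factor $T^{1/8}$. So for fixed $r$, as $T\to0$,
$$\|R\|\le C(\Lambda)+o(1),\qquad\|(\partial_t+L)R-1\|\le C(\Lambda)\,r\|a\|_{C^1}+o(1).$$
Choose $r$ and then $T$ small. A Neumann series solves the problem with zero initial value. General initial values are treated by subtracting $e^{-t\Delta^2}v_0$. Uniqueness follows from Gårding's inequality and Gronwall's lemma in $L^2$. ∎

## 3. The analytic semiflow

Let $\mathcal M_h$ be $\mathcal M$ with its coefficients evaluated at $x+h$. Let $B_\rho(F)$ denote a ball in the complex space $C^2$.

**Proposition 5.** Let $F\in\mathcal U$, $0<\theta<\pi/2$ and $\Omega=\{\frac12<|\lambda|<2,\ |\arg\lambda|<\theta\}$. There are $\rho,T>0$ and a bounded smooth map
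$$\Omega\times\{y\in\mathbb R^d:|y|<1\}\times B_\rho(F)\to X_T,\qquad(\lambda,y,F')\mapsto w,$$
such that
$$\partial_tw=\lambda\mathcal M_{ty}(w)+y\cdot Dw,\qquad w(0)=F'.$$
The map is holomorphic in $(\lambda,F')$ and real for real arguments. If the coefficients of (4) are jointly analytic, it is analytic in all arguments.

*Proof.* We will choose a smooth real $\bar F$ with $\|\bar F-F\|_{C^2}<\rho$. Put $L=\sum a_\beta(x,j\bar F)\partial^\beta$. For small $\rho$, Lemma 4 applies to all $\lambda L$, $\lambda\in\Omega$, with a constant $C_0$ independent of $\bar F$.

Writing $w=\bar F+v$, the problem becomes
$$(\partial_t+\lambda L)v=\mathcal R_1(v)+\mathcal R_2(v),\qquad v(0)=F'-\bar F,$$
where
$$\mathcal R_1(v)=\lambda\sum\big[a_\beta(x,j\bar F)-a_\beta(x+ty,jw)\big]\partial^\beta v,$$
$$\mathcal R_2(v)=\lambda\Big[-\sum a_\beta\,\partial^\beta\bar F+b\,D^3w+c\Big]+y\cdot Dw.$$
The coefficients in $\mathcal R_2$ are evaluated at $(x+ty,jw)$.

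If $\varphi$ is smooth near the graph of $jF$, $p$ is uniformly close to $jF$, and $t$ is small, then $|\varphi(\cdot+ty,p)|_t\le C_\varphi(1+|p|_t)$. Apply this to the coefficients and their derivatives, and use Taylor's formula and (5). It follows that $\mathcal R_1$ and $\mathcal R_2$ are smooth $Y_T$-valued functions of $(v,\lambda,y)$, holomorphic in $(v,\lambda)$.

Take $T$ so small that $T^{1/8}[j\bar F]_{1/2}\le1$. On a small ball $\|v\|_X\le\varepsilon$, the same estimate shows:

* $\mathcal R_1(0)=0$, and $\mathcal R_1$ has Lipschitz constant at most $C_1(\varepsilon+T)$, with $C_1$ independent of $\bar F$;
* the size and the Lipschitz constant of $\mathcal R_2$ are at most $C(\bar F)T^{1/4}$.

Choose $\varepsilon$ with $C_0C_1\varepsilon\le\frac14$. Then choose $\rho\le\varepsilon/(8C_0)$, then $\bar F$, and finally $T\le\frac12$. The resulting fixed point map sends the ball into its interior and contracts by a factor $\frac12$.

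The uniform contraction principle gives the stated dependence on parameters. For jointly analytic coefficients, the same proof allows complex $y$. ∎

### Proof of Theorem 1, except (d)

*Uniqueness in $X_T$.* Let $u\in X_T$ solve (4) with $u(0)=F$. As $\tau\to0$, the norm $\|u-\bar F\|_{X_\tau}$ tends to $\|F-\bar F\|_{C^2}<\varepsilon$. So $u$ agrees with the above fixed point for a short time. Time translates of $u$ again lie in the spaces $X_\tau$. Hence two such solutions with values in $\mathcal U$ agree on their common interval.

*Smoothness.* Define $S_tF'=w(\cdot,t;1,0,F')$ for real $F'$ and small $t$. For real parameters, $w(x-ty/\lambda,t/\lambda)$ solves (4). Uniqueness gives
$$w(x,t;\lambda,y,F')=(S_{\lambda t}F')(x+ty).\tag{6}$$
Fix $t>0$ and vary $(\lambda,y)$. This shows that the solution is smooth for positive times, and analytic if the coefficients are. Moreover,
$$t^{|\beta|}\partial_x^\beta S_{\lambda t}F'=\partial_y^\beta w(\cdot,t;\lambda,y,F')\big|_{y=0}$$
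is analytic in $(\lambda,F')$ with values in $C^0$, for every $\beta$. This is (b) for short times.

*Uniqueness in the stated class.* Let $u\in C([0,T];\mathcal U)$ be a solution that is smooth for $t>0$. For small $\delta>0$, the translate $u(\delta+\cdot)$ lies in $X_\tau$, so $u(\delta+t)=S_tu(\delta)$ on a time interval independent of $\delta$. Let $\delta\to0$.

*Continuation.* Maximal solutions now exist and satisfy $S_{t+s}=S_tS_s$. If $T<T(F)$, finitely many balls from Proposition 5 cover the compact orbit $\{S_tF:0\le t\le T\}$. Near $F$, the solution on $[0,T]$ is therefore obtained by composing finitely many local solution maps. This proves lower semicontinuity, the first half of (a), and (b).

*Second half of (a).* Given $u=S_\cdot F$, consider the linear problem
$$\partial_t\tilde u+\sum a_\beta(x,ju)\partial^\beta\tilde u-b(x,ju)D^3\tilde u=c(x,ju),\qquad\tilde u(0)=F.$$
Its coefficients depend analytically on $F$ in $C^0(\Sigma\times[0,T])$. We use maximal regularity for continuous coefficients [J1, Proposition 2.1]: the left side and the initial trace define an isomorphism $X_{T,p}\to L^p(0,T;L^p)\times W^{4-4/p,p}$ for every $1<p<\infty$.

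So $\tilde u\in X_{T,p}$ depends analytically on $F$. Since $|D^4u|+|\partial_tu|\le Ct^{-1/2}$, we have $u\in X_{T,q}$ for $1<q<\min(2,p)$. Uniqueness in $X_{T,q}$ gives $\tilde u=u$.

*Part (c).* If $S_tF=S_tF'$, the two solutions agree at all later times. By (b) they agree at all positive times, so $F=F'$. If $DS_t(F)\xi=0$, the chain rule and (b) give $DS_\tau(F)\xi=0$ for all $0<\tau<T(F)$. Letting $\tau\to0$ and using (a) gives $\xi=0$. ∎

**Corollary 6.** For $F\in\mathcal U$ and $\theta<\pi/2$ there are $r>0$ and $M\ge1$ such that $S_zF'$ extends holomorphically to $0<|z|<r$, $|\arg z|<\theta$, $F'\in B_r(F)$. On this set, $S_zF\to F$ as $z\to0$, and in the operator norm of $C^2$,
$$\|DS_z(F')\|\le M,\qquad\|DS_z(F')-DS_z(F)\|\le M\|F'-F\|.\tag{7}$$

*Proof.* Apply Proposition 5 with a slightly larger angle. For $z\in t\Omega$ set $S_zF'=w(\cdot,t;z/t,0,F')$. By (6) and the identity theorem, these definitions agree on overlaps.

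The functions $w(\cdot,\cdot\,;e^{i\alpha},0,F)$ with $|\alpha|\le\theta$ form a compact subset of $C([0,T];C^2)$. This gives $S_zF\to F$. Boundedness and Cauchy's estimates give (7) on a smaller ball. ∎

## 4. Dense range: proof of Theorem 1(d)

Replacing $F$ by $S_sF$, it suffices to treat $G(t_1,0)$ with $t_1>0$. By Hahn–Banach, we must show that a distribution $\eta$ annihilating $G(t_1,0)C^\infty$ is zero.

For $0\le s<t_1$, the operator $G(t_1,s)$ is bounded from $C^2$ to every $C^k$. So
$$\eta_s=\eta\circ G(t_1,s)$$
is a bounded functional on $C^2$, which we extend complex-linearly. It is analytic in $s\in(0,t_1)$ by (b). The chain rule and the density of $C^\infty$ in $C^2$ give
$$\eta_s=\eta_t\circ G(t,s)\quad(s\le t<t_1),\qquad\eta_0=0.\tag{8}$$

Suppose that $\eta_s\ne0$ for all $s\in(0,t_1)$, and put
$$d(s)=\log\frac{\|\eta_{2s}\|}{\|\eta_s\|}.$$
We prove two contradictory statements about $d(s)$ as $s\to0$.

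**Step 1: $d(s)\to+\infty$.** Put $B_z=DS_z(F)$ and $\delta(s)=\sup_{0\le\sigma\le s}\|S_\sigma F-F\|_{C^2}$. For small $s$, the function
$$\Psi_s(z)=\frac{\eta_{2s}\circ B_{sz}}{\|\eta_{2s}\|}$$
is holomorphic and bounded by $M$ on $\{0<|z|<4,\ |\arg z|<\theta\}$.

Let $z\in(2,3)$ and $\sigma=s(z-2)$. Then $B_{sz}=DS_{2s}(S_\sigma F)B_\sigma$, while $\eta_{2s}\circ B_{2s}=\eta_0=0$. Hence
$$\eta_{2s}\circ B_{sz}=\eta_{2s}\circ\big[DS_{2s}(S_\sigma F)-DS_{2s}(F)\big]B_\sigma .$$
By (7), $\|\Psi_s(z)\|\le M^2\delta(s)\to0$ on $(2,3)$.

Apply Vitali's theorem to the scalar functions $\Psi_{s_j}(\cdot)\zeta_j$, for arbitrary $s_j\to0$ and unit vectors $\zeta_j$. It gives $\|\Psi_s(1)\|\to0$. Since $\eta_s=\eta_{2s}\circ DS_s(S_sF)$, (7) yields
$$\frac{\|\eta_s\|}{\|\eta_{2s}\|}\le\|\Psi_s(1)\|+M\delta(s)\to0.$$

**Step 2: $d$ is bounded above along a sequence tending to $0$.** Consider the rectangle
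$$K=\{\tfrac34\le\operatorname{Re}z\le\tfrac{15}4,\ |\operatorname{Im}z|\le h\}.$$
Let $\omega$ be the harmonic measure of its left side, seen from the point $2$. As $h\to\infty$, $\omega$ tends to the value for the infinite strip, which is $7/12$. Fix $h$ with $\omega>\frac12$. Apply Corollary 6 with an angle satisfying $\tan\theta>4h$.

For $t>0$ define the rhombus
$$R_t=\{z\ne0,t:\ |\arg z|<\theta,\ |\arg(t-z)|<\theta\}.$$
For small $t$, the formula $\eta_z=\eta_t\circ DS_{t-z}(S_zF)$ defines a holomorphic function on $R_t$, with
$$\|\eta_z\|\le M\|\eta_t\|\qquad(z\in R_t).$$
By (8) it extends the given function on $(0,t)$. Hence the extensions for different $t$ agree.

By the choice of $\theta$, the rectangle $sK$ lies in $R_{4s}$ and its left side lies in $R_s$. The two-constants theorem gives
$$\|\eta_{2s}\|\le M\,\|\eta_s\|^{\omega}\,\|\eta_{4s}\|^{1-\omega},$$
that is,
$$d(s)\le\frac{1-\omega}{\omega}\,d(2s)+\frac{\log M}{\omega}.$$
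Because $(1-\omega)/\omega<1$, the sequence $d(2^{-j}s_0)$ is bounded above for small $s_0$. This contradicts Step 1.

**Step 3: conclusion.** Thus $\eta_{s_0}=0$ for some $s_0\in(0,t_1)$. By (8), $\eta_s=0$ for $s\le s_0$. By analyticity, $\eta_s=0$ for all $s<t_1$.

Let $\xi\in C^\infty$ and $s\ge t_1/2$. On $[s,t_1]$, the function $G(\cdot,s)\xi$ solves the linearized system with initial value $\xi$. That system is parabolic, with coefficients smooth on $\mathbb T\times[t_1/2,t_1]$.

By Gårding's inequality its solution is unique and bounded in each $H^k$, uniformly in $s$. The equation then bounds the time derivative in each $H^k$. So $G(t_1,s)\xi\to\xi$ in $C^\infty$ as $s\uparrow t_1$. Therefore $\eta(\xi)=\lim\eta_s(\xi)=0$. ∎

## 5. Generic limits: proof of Theorem 2

For smooth $F$, classical short-time existence and the uniqueness in Theorem 1 show that $S_tF$ is smooth up to $t=0$. We also use uniqueness for the geometric flow [J0]:

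> **(U)** Two smooth solutions of (1) that agree at one time differ afterwards by a smooth family of reparametrizations.

Indeed, when both are written as normal graphs, their difference solves a linear parabolic system with zero initial value. We do not assume that the DeTurck parametrization lasts as long as the geometric flow.

**Lemma 7.** Suppose the flow line from $F$ exists beyond $T>0$. Then there are a neighbourhood $\mathcal V\subset\mathcal U$ of $F$ and a map $\Phi:\mathcal V\to C^\infty$, analytic into every $C^k$, such that for all $F'\in\mathcal V$:

* the flow line from $F'$ exists beyond $T$, and at time $T$ it is a reparametrization of $\Phi(F')$;
* $D\Phi(F')C^\infty$ is dense in $C^\infty$.

*Proof.* The lifetime $T(\cdot)$ has a positive minimum on the compact set $\{f_t:0\le t\le T\}$. Choose $\tau=T/N$ below this minimum. By (U), $f_{(i+1)\tau}=(S_\tau f_{i\tau})\circ\psi_i$ for smooth diffeomorphisms $\psi_i$.

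Let $\Phi$ be the composition of the $N$ maps $F'\mapsto(S_\tau F')\circ\psi_i$. The first property follows from (U). By Theorem 1(b) and (d), the derivative of each factor is continuous on $C^\infty$ and has dense range. So does their composition. ∎

### Normal graphs

Let $f_*\in\mathcal U$ be a smooth Willmore immersion. Each $f$ near $f_*$ can be written as $f\circ\phi=f_*+v$, with $\phi$ a diffeomorphism near the identity and $v$ normal along $f_*$. To find $\phi$, solve
$$\langle f(\phi(x))-f_*(x),\partial_if_*(x)\rangle=0,\qquad i=1,2,$$
by the implicit function theorem.

Write $v=\mathcal G(f)$. The map $\mathcal G$ is $C^1$ from $C^2$ to $C^0$ and continuous from $C^k$ to $C^k$ for $k\ge2$. It is unchanged by small reparametrizations of $f$. If $f$ is smooth, $D\mathcal G(f)$ maps $C^\infty$ onto the smooth normal fields, because $D\mathcal G(f)(w\circ\phi^{-1})=w$ for every such field $w$.

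For small graphs, (1) is a quasilinear parabolic system with scalar principal part,
$$\partial_tv=\mathcal N(v),\qquad\mathcal N(0)=0,\qquad D\mathcal N(0)=-P,\qquad P=|A^0_{f_*}|^{-4}\mathcal J.\tag{9}$$
Here $\mathcal J$ is the elliptic operator of the second variation of $\mathcal W$.

Let $\mathcal H$ be the $L^2$ space of normal fields for the measure $|A^0_{f_*}|^4d\mathrm{vol}$. In $\mathcal H$, the operator $P$ is self-adjoint and bounded below, and it has discrete spectrum. Its number of negative eigenvalues is the Morse index of $f_*$. Write $w=w_-+w_+$ for the splitting into the negative eigenspace and its orthogonal complement.

### Proof of Theorem 2(a)

This is Simon's convergence argument, combined with the smoothing in Theorem 1. Suppose $F_j=f_{t_j}\circ\psi_j\to F_\infty\in\mathcal U$ in $C^2$, with $t_j\uparrow T_*$. Fix $0<2\tau<T(F_\infty)$. For large $j$ we have $T_*\ge t_j+2\tau$, so $T_*=\infty$.

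By Theorem 1(b), $S_tF_j\to S_tF_\infty$ smoothly, uniformly for $t\in[\tau,2\tau]$. Monotonicity of the energy gives $\mathcal W(S_tF_\infty)=\lim_{s\to\infty}\mathcal W(f_s)$ on this interval. So $f_*=S_\tau F_\infty$ is Willmore, and $S_tF_\infty$ moves only tangentially there.

Hence, for some $\delta>0$, the solutions $v_j(t)=\mathcal G(S_{\tau+t}F_j)$ of (9) tend smoothly to $0$ on $[0,\delta]$. Fix a small $\varepsilon>0$. Continue $v_j$ to the maximal interval $[0,\sigma_j)$ on which $\|v_j\|_{C^6}<\varepsilon$. By (U), $e_j=\mathcal W(f_*+v_j)-\mathcal W(f_*)\ge0$.

The Łojasiewicz–Simon inequality [CFS, Theorem 3.1] states that, for some $\vartheta\in(0,\frac12]$,
$$|\mathcal W(f)-\mathcal W(f_*)|^{1-\vartheta}\le C\|\nabla\mathcal W(f)\|_{L^2}$$
for all $f$ that are $H^4$-close to $f_*$. We also have $-e_j'\ge c\|\nabla\mathcal W\|_{L^2}^2$ and $\|\partial_tv_j\|_{L^2}\le C\|\nabla\mathcal W\|_{L^2}$. Together these give
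$$\int_0^{\sigma_j}\|\partial_tv_j\|_{L^2}\,dt\le Ce_j(0)^\vartheta\to0.$$

Interior Schauder estimates bound $v_j(t)$ in every $C^k$, uniformly in $j$ and $\delta\le t<\sigma_j$. Interpolation gives $\sup_t\|v_j\|_{C^6}\to0$. So $\sigma_j=\infty$ for large $j$. Then $v_j(t)$ converges in $L^2$ as $t\to\infty$, hence smoothly, to a stationary solution. ∎

### Trapped solutions

Let $Z$ be the set of initial values of smooth solutions of (9) that satisfy $\|v(t)\|_{C^6}<\varepsilon$ for all $t\ge0$.

**Lemma 8.** Let $f_*$ have index at least $k\ge1$, and let $\varepsilon=\varepsilon(f_*)$ be small. Let $\Theta$ be a $C^1$ map from an open subset of $C^2$ to $\mathcal H$, with $D\Theta(F)C^\infty$ dense for every $F$. Then $\Theta^{-1}(Z)$ has codimension at least $k$.

*Proof.* We first show that
$$\|w_-\|\le\|w_+\|\qquad\text{for all }w\in Z-Z.\tag{10}$$
The difference $w$ of two trapped solutions satisfies $\partial_tw=-Pw+R(t)w$. Here $R(t)$ has order four and its coefficients are $O(\varepsilon)$ in $C^2$. Two integrations by parts and Gårding's inequality give
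$$|\langle Rw,w_--w_+\rangle|\le C\varepsilon\big(\|w\|^2+\langle Pw_+,w_+\rangle\big).$$

Let $-\nu$ be the largest negative eigenvalue of $P$, and take $C\varepsilon\le\min(1,\nu/2)$. For $q=\|w_-\|^2-\|w_+\|^2$ we obtain
$$\tfrac12q'\ge\nu\|w_-\|^2-\tfrac\nu2\|w\|^2=\tfrac\nu2\,q.$$
Since $q$ is bounded on $[0,\infty)$, it follows that $q(0)\le0$. This proves (10).

The function $\ell(w)=\|w_-\|-\|w_+\|$ is $2$-Lipschitz. Fix $F$. Choose smooth $\xi_1,\dots,\xi_k$ whose images under $D\Theta(F)$ are close to orthonormal vectors in the negative eigenspace. Their span $V$ has dimension $k$, and $\ell(D\Theta(F)\xi)\ge2c\|\xi\|$ on $V$ for some $c>0$. Let $\pi$ be a bounded projection onto $V$.

For $F',F''$ near $F$,
$$\|\Theta(F')-\Theta(F'')-D\Theta(F)(F'-F'')\|\le\tfrac c2\|F'-F''\|.$$
If both lie in $\Theta^{-1}(Z)$, then (10) gives
$$0\ge\ell\big(\Theta(F')-\Theta(F'')\big)\ge c\|\pi(F'-F'')\|-C\|(1-\pi)(F'-F'')\|.$$
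So $\Theta^{-1}(Z)$ is locally a Lipschitz graph of codimension $k$. Since $C^2$ is separable, countably many neighbourhoods suffice. ∎

### Proof of Theorem 2(b)

For each smooth Willmore immersion $f_*\in\mathcal U$ of index at least $k$, choose a $C^6$-open neighbourhood on which $\|\mathcal G\|_{C^6}<\varepsilon(f_*)$. By separability we can fix three countable families:

* neighbourhoods $\mathcal O_i$ of this kind, with associated $\mathcal G_i$ and $Z_i$, that cover all such Willmore immersions;
* for each integer $T\ge1$, pairs $(\mathcal V_{T,l},\Phi_{T,l})$ from Lemma 7 that cover all data whose flow line exists beyond $T$;
* a $C^\infty$-dense set of diffeomorphisms $\psi_p$ of $\Sigma$.

Consider the countably many maps
$$\Theta(F)=\mathcal G_i\big(\Phi_{T,l}(F)\circ\psi_p\big),$$
each defined on the open set where the argument lies in $\mathcal O_i$. By Lemma 7 and the properties of $\mathcal G_i$, Lemma 8 applies to each of them.

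Suppose a flow line $f$ from $F$ converges to a Willmore torus of index at least $k$. Then for some $i$ and some integer $T$ we have $f_t\in\mathcal O_i$ for all $t\ge T$. Hence $\mathcal G_i(f_T)\in Z_i$.

Choose $l$ with $F\in\mathcal V_{T,l}$, and write $f_T=\Phi_{T,l}(F)\circ\psi$. If $\psi_p$ is close enough to $\psi$, then $\Theta(F)=\mathcal G_i(f_T)\in Z_i$. So $F$ lies in one of countably many sets of codimension at least $k$. ∎

## 6. Hopf tori: proof of Theorem 3

### Section 5 applies to curves

Equation (3) is a weighted gradient flow of $\mathcal E=\int(1+\kappa^2)\,ds$. With $\mathbf t$ the unit tangent, add the tangential velocity
$$-2\mu(\kappa)|\gamma_x|^{-4}\langle\gamma_{xxxx},\mathbf t\rangle\,\mathbf t.$$
The difference $\kappa_{ss}-|\gamma_x|^{-4}\langle\gamma_{xxxx},\mathbf n\rangle$ is affine in $\gamma_{xxx}$, with coefficients analytic in the 2-jet. So in a stereographic chart the modified equation has the form (4), with $d=1$ and $a=2\mu(\kappa)|\gamma_x|^{-4}$. Sections 2–4 therefore apply in each chart.

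Every $C^2$ curve omits a point of $S^2$, so each short step in Lemma 7 can be taken in a single chart. At smooth curves, the derivative of a change of charts is an automorphism of $C^\infty$. Normal graphs are now $\cos v\,\gamma_*+\sin v\,\mathbf n_*$, and the measure defining $\mathcal H$ is $\mu^{-1}ds$. The Łojasiewicz–Simon inequality for the elastic energy on the sphere, in the form used in Section 5, is proved in [P].

With these substitutions, the proofs of (U) and Theorem 2 are unchanged. In particular, the curves whose flow converges to a critical point of positive index form a meagre subset of $\mathcal C$.

### Critical points of index zero

The stability analysis of these curves goes back to Langer and Singer [LS]. We include the short computation. Under a normal variation $u\mathbf n$,
$$\dot\kappa=u_{ss}+(\kappa^2+1)u,\qquad(\kappa_{ss})^{\cdot}=\dot\kappa_{ss}+(\kappa\kappa_su)_s+\kappa\kappa_{ss}u.$$
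At a solution of $2\kappa_{ss}+\kappa^3+\kappa=0$, the second variation is therefore
$$Q(u)=\int\Big[\dot\kappa\,\big(2u_{ss}+(3\kappa^2+1)u\big)-2\kappa\kappa_suu_s+2\kappa\kappa_{ss}u^2\Big]ds.$$

For $u=\kappa$ we have $\dot\kappa=-\kappa_{ss}$ and $2u_{ss}+(3\kappa^2+1)u=2\kappa^3$. Hence
$$Q(\kappa)=-2\int\kappa^2\kappa_s^2\,ds.$$
Index zero forces $\kappa$ to be constant, and the Euler–Lagrange equation then gives $\kappa=0$.

On an $m$-fold great circle, $Q(u)=\int(u_{ss}+u)(2u_{ss}+u)\,ds$. Its eigenvalues are
$$(1-j^2/m^2)(1-2j^2/m^2),\qquad j=0,1,2,\dots$$
For $m\ge4$, the eigenvalue with $j=m-1$ is negative. For $m\le3$, all are positive except the one with $j=m$, which is zero.

So the critical points of index zero are exactly the great circles covered at most three times. This proves (b).

### Proof of (a)

For $\mu=1$, every solution of (3) is global and subconverges smoothly, after reparametrization, to a critical point [DLLPS]. By the curve version of Theorem 2(a), it converges; see also [P] and [AJ1]. The complement of the set in (a) is therefore meagre. Since $\mathcal C$ is a Baire space, the set is dense.

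Openness follows from Lemma 7 and the local attraction of the three covers [AJ1, Theorem 1.4]. For completeness, here is a proof of that attraction.

Fix $m\le3$. Consider the curves which, after a rotation, are graphs over the $m$-fold equator with $v\perp\cos s,\sin s$ and $\|v\|_{H^2}<\varepsilon$. Infinitesimal rotations generate $\cos s$ and $\sin s$, so this set is open for small $\varepsilon$. The form $Q$ is coercive on such $v$. Hence $\mathcal E(v)-2\pi m$ and $D\mathcal E(v)v$ are both at least $c\|v\|_{H^2}^2$.

A solution starting in this set with $\mathcal E<2\pi m+c\varepsilon^2/4$ keeps $\|v\|_{H^2}\le\varepsilon/2$, so it never leaves. Its limit is critical and therefore has $v=0$. ∎
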